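\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=2.5cm,right=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sprod}[2]{\langle #1,#2\rangle}

\title{Sweep arrangements, interpolation, and the R\'edei--Megyesi--Sz\H{o}nyi theorem in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By theorems of R\'edei, Megyesi and Sz\H{o}nyi, $n\le p$ non-collinear points of $\FF_p^2$ determine at least $(n+3)/2$ directions. We prove the sharp analogue in every dimension: $n$ points that affinely span $K^d$ determine at least $d+(d-1)(n-1)/2$ directions, provided that the field $K$ has characteristic $0$ or characteristic $p>n/2$. The case of $p$ points in $\FF_p^3$ is the stronger form of a conjecture of Mattheus. For $n\le p$ points in $\FF_p^d$ we also find all the cases of equality.

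For larger subsets of $\FF_p^d$ we obtain further sharp bounds, which cover sets of $p^r$ points, and a Freiman--Ruzsa theorem for directions with the optimal constant in the exponent.

The proofs regard the directions as the hyperplanes of the sweep arrangement, a linear section of the braid arrangement. Lagrange interpolation along a generic sweep produces $d$ integers whose sum is at most the number of directions, and differentiation shows that they behave like a truncated numerical semigroup.
\end{abstract}

\maketitle

\section{Introduction}

A linear functional tells the points of a finite configuration apart unless it is constant on a line through two of them. The \emph{directions} of these lines are therefore a basic invariant of the configuration, and one would like to know how few of them there can be. Over finite fields this question underlies the study of permutation polynomials, blocking sets and factorizations of abelian groups.

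In the plane the answer is classical. R\'edei and Megyesi proved that $p$ non-collinear points of $\FF_p^2$ determine at least $(p+3)/2$ directions~\cite{Red73}, and Sz\H{o}nyi extended this to the bound $(n+3)/2$ for $n\le p$ points~\cite[Thm.~5.2]{Szo99}. The cases of equality were found by Lov\'asz and Schrijver for $n=p$~\cite{LS81}, and recently by Sziklai for all odd $n\le p$~\cite{Szi26}.

Much less is known for configurations that span a space of higher dimension. Storme and Sziklai~\cite{SS01} gave a sharp bound for sets of $p^r$ points that are not affine subspaces, but it does not grow with the dimension of their span. Mattheus conjectured that $p$ non-coplanar points of $\FF_p^3$ determine at least $p+1$, and possibly at least $p+2$, directions~\cite[Conj.~6.2.7]{Mat}; see also~\cite[Conj.~7.2]{KMNS26}. He was motivated by R\'edei's conjecture on factorizations of $\FF_p^3$, which has since been proved by Deng, Li and Zhang~\cite{DLZ26}. We add nothing on factorizations, and we claim no priority for whatever their argument yields for $p$ points in $\FF_p^3$. The results below are independent of it and hold in all dimensions.

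Our main result is the higher-dimensional form of the R\'edei--Megyesi--Sz\H{o}nyi theorem. If $n$ points affinely span $K^d$, where $K$ has characteristic $0$ or $p>n/2$, then the number $D$ of their directions satisfies
\begin{equation}\label{eq:intro}
D\ \ge\ d+\frac{(d-1)(n-1)}{2}
\end{equation}
(Theorem~\ref{thm:main}). For $d=3$ and $n=p$ this reads $D\ge p+2$. Equality holds for the configuration formed by the origin and the $k$th roots of unity on each coordinate axis. For $n\le p$ points of $\FF_p^d$, with $d\ge2$, there is no other case of equality up to affine maps (Theorem~\ref{thm:equality}).

Larger subsets of $\FF_p^d$ can save directions by being unions of parallel subspaces. We show that if $(d-s+1)p^s\le n\le p^{s+1}$ for some $0\le s\le d-1$, then
\[
D\ \ge\ \frac{p^{s+1}-1}{p-1}+\frac{(d-s-1)(n+p^s)}{2}
\]
(Theorem~\ref{thm:cylinders}). This is attained by cylinders over the previous examples, and for $n=p^{d-1}$ with $p$ odd it is the bound of Storme and Sziklai. With no restriction on $n$, we prove that
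\[
p^d\ <\ p^{\,2D/n+1}\,n
\]
(Theorem~\ref{thm:FR}). Thus a set with few directions is dense in its affine span. For sumsets, statements of this kind are the sharp forms of the Freiman--Ruzsa theorem due to Green and Tao~\cite{GT09}, Even-Zohar~\cite{EZ12}, and Even-Zohar and Lovett~\cite{EZL14}.

The starting point is an idea of Padrol and Philippe~\cite{PP24}. They study the sweeps of a real configuration through its \emph{sweep hyperplane arrangement}, which has one hyperplane for each direction, and they base their theory on the fact that it is the pull-back of the braid arrangement by a linear map. The orderings that they consider make no sense over $\FF_p$, but the pull-back does. The braid arrangement carries distinguished rational differential forms, the coefficients of the Lagrange interpolation polynomial, and we pull these back. The result is a set of $d$ integers, the \emph{sweep exponents}, whose sum is at most $D$. They satisfy an addition rule which forces them to be large on average.

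\subsection{A note on related work}

Over $\RR$ the ordering of the field allows for larger bounds. Ungar~\cite{Ung82} proved $D\ge n-1$ in the plane, and Pach, Pinchasi and Sharir~\cite{PPS07} proved $D\ge 2n-O(1)$ in $\RR^3$. In $\RR^d$, Alon and Pinchasi~\cite{AP25} obtained $D\ge dn/48-1$. Inequality~\eqref{eq:intro} improves on their constant, but for large $n$ the real problem is a different one and we do not pursue it. Over $\CC$, inequality~\eqref{eq:intro} is sharp whenever $d$ divides $n-1$.

Some ingredients of our proofs have well-known relatives. The determinant argument in Theorem~\ref{thm:sum} is the easy half of Saito's criterion for logarithmic forms~\cite{Sai80,OT92}. Differentiating logarithmic vector fields along one another is a standard device for arrangements; Abe~\cite{Abe13} used it to bound the gap between the exponents of a multiarrangement of rank two. Derivatives and $p$th powers also play a central role in R\'edei's theory of lacunary polynomials~\cite{Red73}. None of these results is assumed here. The only external input is Sziklai's theorem, which is used in Section~\ref{sec:equality} alone.

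\subsection{Structure of the paper}

Section~\ref{sec:exponents} presents the examples, defines the sweep exponents and proves their two basic properties. The main inequality is deduced in Section~\ref{sec:small}. Section~\ref{sec:large} treats large subsets of $\FF_p^d$, and Section~\ref{sec:equality} describes the extremal configurations; these two sections do not depend on each other. Section~\ref{sec:further} lists what remains open.

\section{Sweep arrangements and their exponents}\label{sec:exponents}

\subsection{Directions of point configurations}

Let $K$ be a field and $d\ge1$. Throughout, a \emph{configuration} is a set $A=\{a_1,\dots,a_n\}$ of $n$ points that affinely span $K^d$. A \emph{direction} of $A$ is a one-dimensional linear subspace spanned by a difference $a_i-a_j$, and $D(A)$ is the number of directions. We write $\eps_1,\dots,\eps_d$ for the standard basis and $\sprod{x}{y}=\sum_l x_ly_l$.

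Let $S=K[u_1,\dots,u_d]$, let $L$ be its field of fractions, and put $u=(u_1,\dots,u_d)$. The values of the generic functional on $A$ are the $n$ distinct linear forms
\[
\ell_i=\sprod{u}{a_i}\in S .
\]
The \emph{sweep arrangement} of $A$ consists of the hyperplanes $\ell_i=\ell_j$. It is the preimage of the braid arrangement under $u\mapsto(\ell_1,\dots,\ell_n)$. For each direction $\delta$ we fix a linear form $\alpha_\delta=\sprod{u}{x}$ with $0\ne x\in\delta$, and we set $Q=\prod_\delta\alpha_\delta$. This is the defining polynomial of the sweep arrangement, and $\deg Q=D(A)$.

All our constructions are compatible with linear changes of coordinates, provided that $u$ is changed dually. We will use this to assume that a given direction is spanned by $\eps_1$.

\subsection{Examples}

Two families of configurations will show that our bounds are sharp.

\begin{example}[Megyesi configurations]\label{ex:megyesi}
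Suppose that $K$ contains $k$ distinct $k$th roots of unity, and let
\[
M(d,k)=\{0\}\cup\{\zeta\eps_l \mid \zeta^k=1,\ 1\le l\le d\}.
\]
For $d=2$ this is Megyesi's example. It has $n=dk+1$ points. Its directions are spanned by the vectors $\eps_l$ and $\eps_l-\zeta\eps_{l'}$ with $l<l'$, so
\[
D\bigl(M(d,k)\bigr)=d+k\binom d2=d+\frac{(d-1)(n-1)}2 .
\]
\end{example}

\begin{example}[Cylinders]\label{ex:cylinder}
Let $k$ divide $p-1$, let $0\le s\le d-1$, and take $A=\FF_p^s\times M(d-s,k)\subseteq\FF_p^d$. It has $n=p^s((d-s)k+1)$ points. Every direction in $\FF_p^s$ occurs, and each direction of $M(d-s,k)$ has $p^s$ lifts. Hence
\[
D(A)=\frac{p^s-1}{p-1}+p^s\,D\bigl(M(d-s,k)\bigr)=\frac{p^{s+1}-1}{p-1}+\frac{(d-s-1)(n+p^s)}2 .
\]
\end{example}

\subsection{Sweep exponents}

The generic functional separates the points of $A$, so every other functional can be written on $A$ as a polynomial in it. For $v\in L^d$, let $f_v\in L[t]$ be the unique polynomial of degree less than $n$ such that
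\begin{equation}\label{eq:interp}
f_v(\ell_i)=\sprod{v}{a_i}\qquad\text{for }1\le i\le n .
\end{equation}
The map $v\mapsto f_v$ is $L$-linear. Since $A$ affinely spans $K^d$, the polynomial $f_v$ is non-constant whenever $v\neq0$. Therefore
\[
V=\{f_v\mid v\in L^d\}
\]
is a $d$-dimensional subspace of $L[t]$, and its non-zero elements have exactly $d$ different degrees. Note that $f_u=t$.

\begin{definition}
The \emph{sweep exponents} of $A$, or just its \emph{exponents}, are the degrees
\[
1=e_1<e_2<\dots<e_d\le n-1
\]
of the non-zero elements of $V$.
\end{definition}

For example, in $M(d,k)$ the polynomial $t^{jk+1}$ interpolates $v=(u_1^{jk+1},\dots,u_d^{jk+1})$. So the exponents are $1,k+1,\dots,(d-1)k+1$, and their sum is the number of directions. In general we will get an inequality. It rests on the following description of the poles of the interpolating polynomials.

\begin{lemma}\label{lem:poles}
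Suppose that $\eps_1$ spans a direction of $A$, and let $\cO$ be the localization of $S$ at the prime ideal $(u_1)$. Then $u_1f_{\eps_1}$ and $f_{\eps_2},\dots,f_{\eps_d}$ belong to $\cO[t]$.
\end{lemma}

\begin{proof}
Group the points of $A$ according to the line parallel to $\eps_1$ on which they lie. The points of a class $C$ are $a_i=q_C+\lambda_i\eps_1$, where $\lambda_i\in K$ and the first coordinate of $q_C$ is zero. Thus $\ell_i=b_C+\lambda_iu_1$ with $b_C=\sprod{u}{q_C}$. Put $R_C=\prod_{a_i\in C}(t-\ell_i)$.

If $a_i$ and $a_j$ lie in different classes, then $\ell_i-\ell_j$ is a unit of $\cO$. Hence the $R_C$ are pairwise comaximal in $\cO[t]$. Their product is monic of degree $n$. By the Chinese Remainder Theorem, any choice of residues modulo the $R_C$ is represented by a polynomial in $\cO[t]$ of degree less than $n$.

For $l\ge2$, take as residue modulo $R_C$ the constant $\sprod{\eps_l}{q_C}$. The resulting polynomial has the value $\sprod{\eps_l}{a_i}$ at each $\ell_i$, so it is $f_{\eps_l}$. For $l=1$, take the residue $t-b_C$. The resulting polynomial has the value $\lambda_iu_1$ at each $\ell_i$, so it is $u_1f_{\eps_1}$.
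\end{proof}

Let $\Omega$ be the $d\times d$ matrix over $L$ whose $(j,l)$ entry is the coefficient of $t^{e_j}$ in $f_{\eps_l}$.

\begin{theorem}\label{thm:sum}
The rational function $Q\det\Omega$ is a non-zero homogeneous polynomial of degree $D(A)-\sum_je_j$. In particular,
\[
D(A)\ \ge\ e_1+\dots+e_d .
\]
\end{theorem}

\begin{proof}
If $v\ne0$, then the leading coefficient of $f_v$ is an entry of $\Omega v$. So $\Omega$ is invertible. Lagrange's formula
\[
f_{\eps_l}=\sum_{i=1}^n\sprod{\eps_l}{a_i}\prod_{h\ne i}\frac{t-\ell_h}{\ell_i-\ell_h}
\]
shows that the entries in row $j$ of $\Omega$ lie in $S[1/Q]$ and are homogeneous of degree $-e_j$. Hence $\det\Omega$ lies in $S[1/Q]$ and is homogeneous of degree $-\sum_je_j$.

It remains to see that $\det\Omega$ has at most a simple pole along each $\alpha_\delta$. A linear change of coordinates multiplies $\det\Omega$ by a non-zero constant, so we may assume that $\delta$ is spanned by $\eps_1$. By Lemma~\ref{lem:poles}, multiplying the first column of $\Omega$ by $u_1$ gives a matrix over $\cO$. Therefore $u_1\det\Omega\in\cO$.
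\end{proof}

\begin{remark}
The coefficients of the powers of $t$ in $\sum_i dx_i\prod_{h\ne i}(t-x_h)/(x_i-x_h)$ are logarithmic forms of the braid arrangement. The rows of $\Omega$ are the pull-backs of $d$ of these forms to the sweep arrangement.
\end{remark}

\subsection{Adding exponents}

For $w\in L^d$, consider the derivation $\partial_w=\sum_lw_l\,\partial/\partial u_l$ of $L$. We let it act on the coordinates of a vector and on the coefficients of a polynomial, and we write $f'$ for the derivative of $f$ with respect to $t$. Observe that $\partial_w\ell_i=\sprod{w}{a_i}=f_w(\ell_i)$. Applying $\partial_w$ to~\eqref{eq:interp} gives
\[
f_v'(\ell_i)\,f_w(\ell_i)+(\partial_wf_v)(\ell_i)=\sprod{\partial_wv}{a_i}\qquad\text{for all }i .
\]
By the uniqueness of interpolation,
\begin{equation}\label{eq:derivative}
f_{\partial_wv}=f_v'\,f_w+\partial_wf_v\qquad\text{whenever the right-hand side has degree less than }n .
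\end{equation}

\begin{lemma}\label{lem:addition}
Suppose that $V$ contains a polynomial of degree $m$ whose derivative has degree $\gamma\ge1$.
\begin{enumerate}
\item[(i)] If $e$ is an exponent and $m\le e+\gamma<n$, then $e+\gamma$ is an exponent.
\item[(ii)] The average of the exponents that are at least $m$ is at least $(n+m-\gamma)/2$, and hence at least $(n+1)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the polynomial $f_v$ and scale it to be monic, so that $\partial_wf_v$ has degree less than $m$ for every $w$. Choose $w$ with $\deg f_w=e$. The right-hand side of~\eqref{eq:derivative} then has degree exactly $e+\gamma$, which proves~(i).

For (ii), group the exponents that are at least $m$ by their residue modulo $\gamma$. By~(i), each group is an arithmetic progression of difference $\gamma$ whose first term is at least $m$ and whose last term is at least $n-\gamma$. So each group has average at least $(n+m-\gamma)/2$. Finally, $\gamma\le m-1$.
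\end{proof}

\section{Configurations that are small with respect to the characteristic}\label{sec:small}

The two properties of the exponents already give the main inequality.

\begin{theorem}\label{thm:main}
Let $A$ be a set of $n$ points that affinely span $K^d$. If $K$ has characteristic $0$, or characteristic $p$ with $n<2p$, then
\[
D(A)\ \ge\ d+\frac{(d-1)(n-1)}{2}.
\]
Equality holds for the configurations $M(d,k)$.
\end{theorem}

\begin{proof}
The case $d=1$ is trivial, so let $d\ge2$. We claim that $e_2,\dots,e_d$ have average at least $(n+1)/2$. If $e_2\ne0$ in $K$, then a polynomial of degree $e_2$ has a derivative of degree $e_2-1\ge1$, and the claim is Lemma~\ref{lem:addition}(ii). Otherwise $e_2\ge p\ge(n+1)/2$, and the claim is clear. By Theorem~\ref{thm:sum},
\[
D(A)\ \ge\ 1+(d-1)\frac{n+1}{2}\ =\ d+\frac{(d-1)(n-1)}2 .
\]
The last assertion is Example~\ref{ex:megyesi}.
\end{proof}

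The condition $n<2p$ cannot be relaxed for $d=2$, because $\FF_p\times\{0,1\}$ has $2p$ points and only $p+1$ directions. Taking $d=3$ and $n=p$, we obtain the stronger form of Mattheus's conjecture.

\begin{corollary}\label{cor:mattheus}
A set of $p$ points in $\FF_p^3$ that is not contained in a plane determines at least $p+2$ directions. This is best possible whenever $p\equiv1\pmod3$.
\end{corollary}

\begin{remark}
Padrol and Philippe characterize their big oriented matroids by the presence of a tight modular hyperplane~\cite[Sec.~4.2]{PP24}, and Theorem~\ref{thm:main} has a reading in these terms. Consider a simple matroid of rank $d+1$ represented over $K$, with a modular hyperplane $H$ whose complement is a spanning set of $n$ elements. Send $H$ to infinity. Since $H$ meets every line of the matroid, it contains all the directions of its complement. Under the hypothesis of the theorem on $K$, it follows that $|H|\ge d+(d-1)(n-1)/2$. Dowling geometries of cyclic groups attain this bound.
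\end{remark}

\section{Large configurations over prime fields}\label{sec:large}

In this section $K=\FF_p$ and $n$ is arbitrary. The new difficulty is that a polynomial of large degree can have a constant derivative, in which case Lemma~\ref{lem:addition} does not apply to it. We first show that all such polynomials come from the Frobenius map. We count $1$ as a power of $p$.

\subsection{Exponents and the Frobenius map}

\begin{lemma}\label{lem:frobenius}
Let $A\subseteq\FF_p^d$ be a configuration of $n$ points.
\begin{enumerate}
\item[(i)] If $p^j<n$, then $t^{p^j}\in V$.
\item[(ii)] If $0\ne f\in V$ and $f'$ is constant, then $\deg f=1$ or $\deg f=pe$ for some exponent $e$.
\item[(iii)] If $m$ is the smallest exponent that is not a power of $p$, then every $f\in V$ of degree $m$ has a derivative of positive degree.
\end{enumerate}
\end{lemma}

\begin{proof}
For $y\in L^d$, write $y^p=(y_1^p,\dots,y_d^p)$. Since the $a_i$ have coordinates in $\FF_p$, we have $\sprod{y^p}{a_i}=\sprod{y}{a_i}^p$. Iterating this from $y=u$ proves (i).

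Let $V_0=\{f\in V\mid f'=0\}$. If $f'=c$ is constant, then $f-ct\in V_0$. So it suffices to prove (ii) for $V_0$. Let $E_0$ be the set of degrees of its non-zero elements, and let $m\in E_0$. By Gaussian elimination there is a monic $f_v\in V_0$ of degree $m$ in which $t^{m'}$ has coefficient zero for all other $m'\in E_0$.

By~\eqref{eq:derivative}, we have $\partial_wf_v=f_{\partial_wv}$ for every $w$, and this polynomial lies in $V_0$. Its coefficients vanish in all the degrees of $E_0$, so it is zero. Thus the coordinates of $v$ and the coefficients of $f_v$ are killed by all partial derivatives, which means that they are $p$th powers in $L=\FF_p(u_1,\dots,u_d)$. As $f_v\in L[t^p]$, we can write $v=y^p$ and $f_v=g^p$ with $y\in L^d$ and $g\in L[t]$. Taking $p$th roots in~\eqref{eq:interp} gives $g=f_y$. Hence $m/p$ is an exponent, which proves (ii).

If (iii) failed, then (ii) would give $m=pe$ for an exponent $e<m$. But $e$ is a power of $p$ and $m$ is not.
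\end{proof}

\subsection{A Freiman--Ruzsa theorem for directions}

\begin{theorem}\label{thm:FR}
Let $A$ be a set of $n$ points that affinely span $\FF_p^d$. There is an integer $\sigma$ with $0\le\sigma\le d-1$ and $p^\sigma<n$ such that
\[
D(A)\ \ge\ \frac{p^{\sigma+1}-1}{p-1}+\frac{(d-\sigma-1)(n+1)}2 .
\]
In particular, if $D(A)\le\kappa n$, then $p^d<p^{2\kappa+1}n$.
\end{theorem}

\begin{proof}
If all the exponents are powers of $p$, they are $1,p,\dots,p^{d-1}$ by Lemma~\ref{lem:frobenius}(i), and we take $\sigma=d-1$. Otherwise, let $m$ be the smallest exponent that is not a power of $p$, and define $\sigma$ by $p^\sigma<m<p^{\sigma+1}$. The exponents below $m$ are $1,p,\dots,p^\sigma$. The other $d-\sigma-1$ exponents have average at least $(n+1)/2$, by Lemmas~\ref{lem:frobenius}(iii) and~\ref{lem:addition}(ii). In both cases the inequality follows from Theorem~\ref{thm:sum}. It implies that $d<2\kappa+\sigma+1$, and this gives the last assertion because $p^\sigma<n$.
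\end{proof}

For odd $p$, each direction accounts for at least two non-zero elements of $A-A$. We deduce a bound for difference sets.

\begin{corollary}\label{cor:differences}
If $p$ is odd, $A$ affinely spans $\FF_p^d$ and $|A-A|\le\kappa|A|$, then $p^d<p^{\kappa+1}|A|$.
\end{corollary}

The simplex $M(d,1)$ has $d+1$ points, $d(d+1)/2$ directions and, for odd $p$, exactly $d^2+d+1$ differences. Letting $d$ grow shows that the coefficient of $\kappa$ cannot be lowered in either statement.

\subsection{Sharp bounds for large configurations}

To reach the cylinders of Example~\ref{ex:cylinder}, we have to replace $n+1$ by $n+p^s$. The main step is a superadditivity property of the function that counts exponents.

\begin{lemma}\label{lem:superadditive}
Let $A\subseteq\FF_p^d$ be a configuration of $n$ points, and let $\rho=p^s$ satisfy $\rho<n\le p\rho$. Assume that every exponent which is not a power of $p$ is at least $2\rho$. For an integer $x\ge0$, let $N(x)$ be the number of exponents in the interval $(\rho,\rho+x]$. Then
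\[
N(x+y)\ \ge\ N(x)+N(y)\qquad\text{for all integers $x,y\ge0$ with }\rho+x+y<n .
\]
\end{lemma}

\begin{proof}
The exponents up to $\rho$ are $1,p,\dots,p^s$, and no other exponent is a power of $p$. If $0\ne f\in V$ and $f'=0$, then Lemma~\ref{lem:frobenius}(ii) gives $\deg f=pe$ for an exponent $e$, and $e<\rho$ because $pe<n$. Hence the kernel of $f\mapsto f'$ on $V$ has dimension at most $s$.

We use induction on $x+y$. We may assume that $x\ge y$ and that $N(y)>0$, which forces $y\ge\rho$. The elements of $V$ of degree at most $\rho+x$ form a space of dimension $s+1+N(x)$. Their derivatives form a space of dimension at least $N(x)+1$, so these derivatives have at least $N(x)$ different positive degrees. Let $\Gamma$ be the set of these degrees. Every $\gamma\in\Gamma$ satisfies $\gamma<\rho+x$, and by Lemma~\ref{lem:addition}(i),
\begin{equation}\label{eq:step}
\text{if $e$ is an exponent and $\rho+x<e+\gamma\le\rho+x+y$, then $e+\gamma$ is an exponent.}
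\end{equation}

Suppose first that some $\gamma\in\Gamma$ satisfies $\gamma\le x$. By~\eqref{eq:step}, adding $\gamma$ sends the exponents in $(\rho+x-\gamma,\,\rho+x-\gamma+y]$ to exponents in $(\rho+x,\,\rho+x+y]$. With the induction hypothesis, this gives
\[
N(x+y)-N(x)\ \ge\ N(x-\gamma+y)-N(x-\gamma)\ \ge\ N(y).
\]

Suppose now that every $\gamma\in\Gamma$ is larger than $x$. Then $\rho+x<\rho+\gamma<2\rho+x\le\rho+x+y$. By~\eqref{eq:step} with $e=\rho$, all the numbers $\rho+\gamma$ are exponents. Hence $N(x+y)-N(x)\ge|\Gamma|\ge N(x)\ge N(y)$.
\end{proof}

\begin{theorem}\label{thm:cylinders}
Let $A$ be a set of $n$ points that affinely span $\FF_p^d$. If $0\le s\le d-1$ and $(d-s+1)p^s\le n\le p^{s+1}$, then
\[
D(A)\ \ge\ \frac{p^{s+1}-1}{p-1}+\frac{(d-s-1)(n+p^s)}2 .
\]
Equality holds for the cylinders $\FF_p^s\times M(d-s,k)$.
\end{theorem}

\begin{proof}
Put $\rho=p^s$ and $q=d-s-1$, so that $(q+2)\rho\le n\le p\rho$. The exponents that are powers of $p$ are $1,p,\dots,p^s$. Let $T$ be the sum of the other $q$ exponents. By Theorem~\ref{thm:sum}, it suffices to show that $T\ge q(n+\rho)/2$. We may assume that $q\ge1$. Let $m$ be the smallest exponent that is not a power of $p$. By Lemma~\ref{lem:frobenius}(iii), some polynomial in $V$ of degree $m$ has a derivative of degree $\gamma$ with $1\le\gamma<m$. There are three cases.

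\emph{Case $m<\rho$.} The exponents that are at least $m$ consist of the $q$ non-powers and of $c\ge1$ powers of $p$, each of them at most $\rho$. Lemma~\ref{lem:addition}(ii) and the inequality $n\ge(q+2)\rho$ give
\[
T\ \ge\ \frac{q(n+1)}2+c\Bigl(\frac{n+1}2-\rho\Bigr)\ \ge\ \frac{q(n+1)}2+\frac{q\rho}2\ \ge\ \frac{q(n+\rho)}2 .
\]

\emph{Case $\rho<m<2\rho$.} If $m-\gamma\ge\rho$, we conclude by Lemma~\ref{lem:addition}(ii). Otherwise the sequence
\[
m<\rho+\gamma<m+\gamma<\rho+2\gamma<m+2\gamma<\cdots
\]
is increasing, and by Lemma~\ref{lem:addition}(i) all its terms below $n$ are exponents. Since $\gamma<m<2\rho$, its $i$th term is less than $(i+1)\rho$. So its first $q+1$ terms are exponents larger than $\rho$. This is impossible, as there are only $q$ of those.

\emph{Case $m\ge2\rho$.} Let $\rho+x_1<\dots<\rho+x_q$ be the exponents larger than $\rho$. If $\rho+x_i+x_{q+1-i}<n$ for some $i$, then Lemma~\ref{lem:superadditive} gives $N(x_i+x_{q+1-i})\ge q+1$, which is absurd. Therefore $(\rho+x_i)+(\rho+x_{q+1-i})\ge n+\rho$ for all $i$. Summing over $i$ gives $2T\ge q(n+\rho)$.

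The assertion on equality is Example~\ref{ex:cylinder}.
\end{proof}

Sets of $p^r$ points are of special interest, because together with their directions they form the blocking sets of R\'edei type studied in~\cite{SS01}. Taking $s=r-1$ gives the following.

\begin{corollary}\label{cor:powers}
Let $1\le r\le d\le p+r-2$. A set of $p^r$ points that affinely span $\FF_p^d$ determines at least
\[
\frac{p^r-1}{p-1}+(d-r)\,p^{r-1}\,\frac{p+1}2
\]
directions. This is best possible whenever $d-r+1$ divides $p-1$.
\end{corollary}

\section{Extremal configurations}\label{sec:equality}

We now extend the theorem of Lov\'asz and Schrijver to all dimensions.

\begin{theorem}\label{thm:equality}
Let $d\ge2$, and let $A$ be a set of $n\le p$ points that affinely span $\FF_p^d$. Then $D(A)=d+(d-1)(n-1)/2$ if and only if $A$ is affinely equivalent to $M(d,k)$ for some divisor $k$ of $p-1$.
\end{theorem}

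The proof is an induction on the dimension. Its base is the planar case, which we quote.

\begin{theorem}[{Sziklai~\cite{Szi26}}]\label{thm:sziklai}
A non-collinear set of $2k+1\le p$ points in $\FF_p^2$ determines exactly $k+2$ directions if and only if it is affinely equivalent to $M(2,k)$.
\end{theorem}

The induction runs on the following structure, which is inherited by projections along directions. A \emph{$k$-system} for $A$ is a pair $(\theta,F)$, where $\theta\in S^d$ and $F\in S[t]$ are homogeneous of degree $k+1$, the coefficient of $t^{k+1}$ in $F$ is $1$, and
\[
F(\ell_i)=\sprod{\theta}{a_i}\qquad\text{for all }i .
\]

\begin{lemma}\label{lem:system}
Let $d,k\ge2$, and let $A\subseteq\FF_p^d$ be a configuration of $dk+1\le p$ points. If $(\theta,F)$ is a $k$-system for $A$ and the coefficient of $t^k$ in $F$ is zero, then $F=t^{k+1}+ct$ for some $c\in S$.
\end{lemma}

\begin{proof}
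Note that $k+1<p$, and that $F=f_\theta$. Let $\delta$ be a direction, and choose coordinates so that it is spanned by $\eps_1$. As $\ell_i-\ell_j$ divides $F(\ell_i)-F(\ell_j)=\sprod{\theta}{a_i-a_j}$, we have $\theta_1=hu_1$ for some $h\in S$.

Assume first that $d=2$. The form $u_1\theta_2-u_2\theta_1$ has degree $k+2$, and it is non-zero because $F$ is not a multiple of $f_u=t$. A change of coordinates only rescales this form, so by the previous paragraph it is divisible by every $\alpha_\delta$. Hence $D(A)\le k+2$. By Theorems~\ref{thm:main} and~\ref{thm:sziklai}, the set $A$ consists of a point $o$ and the points $o+\zeta z_l$, where $z_1,z_2$ is a basis and $\zeta^k=1$. Define $\eta\in L^2$ by $\sprod{\eta}{z_l}=\sprod{u}{z_l}^{k+1}$ for $l=1,2$. Then
\[
f_\eta=(t-\sprod{u}{o})^{k+1}+\sprod{\eta}{o}.
\]
Since $V$ is spanned by $t$ and $F$, the difference $F-f_\eta$ is a multiple of $t$ by an element of $L$. Comparing the coefficients of $t^k$ gives $o=0$, and the claim follows.

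Assume now that $d\ge3$. We use the classes $C$ and the notation $q_C,b_C,R_C$ from the proof of Lemma~\ref{lem:poles}. The polynomial $F-h\cdot(t-b_C)-\sprod{\theta}{q_C}$ vanishes at $\ell_i$ for every $a_i\in C$, so it is divisible by $R_C$ in $S[t]$. Set $u_1=0$, and denote this specialization by a bar. We find that
\[
\bar F(b_C)=\sprod{\bar\theta}{q_C}\qquad\text{and}\qquad(t-b_C)^{|C|-1}\ \text{ divides }\ \bar F'-\bar h .
\]
The first relation says that $\bar\theta$, without its first coordinate, and $\bar F$ form a $k$-system for the projected configuration $\bar A=\{q_C\}\subseteq\FF_p^{d-1}$.

The forms $b_C$ are distinct and $\bar F'-\bar h$ has degree $k$ in $t$. So the second relation gives $|A|-|\bar A|\le k$, that is, $|\bar A|\ge(d-1)k+1$. In particular $|\bar A|>k+1$, and $\bar F$ belongs to the space $V$ of $\bar A$. By Lemma~\ref{lem:addition}(i), every number $jk+1<|\bar A|$ with $j\ge0$ is an exponent of $\bar A$. There are only $d-1$ exponents, and so $|\bar A|=(d-1)k+1$.

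By induction, $\bar F$ has the required shape. Thus, for $j\notin\{1,k+1\}$, the coefficient of $t^j$ in $F$ is divisible by $\alpha_\delta$. This holds for every direction $\delta$. The coefficient has degree at most $k+1$, whereas $D(A)>k+1$ by Theorem~\ref{thm:main}. Hence it is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
One implication is Example~\ref{ex:megyesi}. For the other, assume that equality holds and put $k=e_2-1$. Since $e_2<p$, the proof of Theorem~\ref{thm:main} applies Lemma~\ref{lem:addition}(ii) with $m=k+1$ and $\gamma=k$. Equality there means that every progression starts at $k+1$ and ends at $n-k$. So there is a single progression, and $n=dk+1$. If $k=1$, then $A$ is a simplex and we are done. Assume that $k\ge2$.

We first construct a $k$-system. Equality also gives $D(A)=\sum_je_j$, so $Q\det\Omega$ is a non-zero constant by Theorem~\ref{thm:sum}. Let $\theta$ be the solution of $\Omega\theta=\eps_2$, and let $F=f_\theta$. The coefficient of $t^{e_j}$ in $F$ is $1$ for $j=2$ and $0$ otherwise, so $F$ is monic of degree $k+1$ in $t$. Both $\theta$ and $F$ are homogeneous of degree $k+1$, and their coordinates and coefficients lie in $S[1/Q]$.

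We check that they have no pole along a direction, which we take to be spanned by $\eps_1$. By Lemma~\ref{lem:poles}, multiplying the first column of $\Omega$ by $u_1$ gives a matrix over $\cO$, and its determinant $u_1\det\Omega$ is a unit. Hence $\theta_1/u_1,\theta_2,\dots,\theta_d\in\cO$, and
\[
F=(\theta_1/u_1)(u_1f_{\eps_1})+\theta_2f_{\eps_2}+\dots+\theta_df_{\eps_d}\in\cO[t].
\]
Therefore $(\theta,F)$ is a $k$-system.

If we translate $A$ by $z$, then $\theta$ and $F(t-\sprod{u}{z})+\sprod{\theta}{z}$ form a $k$-system for the translate. This subtracts $(k+1)\sprod{u}{z}$ from the coefficient of $t^k$, which is a linear form. So we may assume that this coefficient vanishes. By Lemma~\ref{lem:system} we get $F=t^{k+1}+ct$, and thus $\ell_i^{k+1}=\sprod{\theta-cu}{a_i}$ for all $i$.

Choose linear coordinates in which $\eps_1,\dots,\eps_d\in A$. The last identity then says that every $x\in A$ satisfies
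\[
(x_1u_1+\dots+x_du_d)^{k+1}=x_1u_1^{k+1}+\dots+x_du_d^{k+1}.
\]
For $l\ne l'$, the coefficient of $u_l^ku_{l'}$ on the left is $(k+1)x_l^kx_{l'}$. So $x$ has at most one non-zero coordinate, and that coordinate is a $k$th root of unity. Since $|A|=dk+1$, the field $\FF_p$ contains $k$ such roots and $A=M(d,k)$.
\end{proof}

In particular, the bound $p+2$ of Corollary~\ref{cor:mattheus} is attained only when $p\equiv1\pmod3$, and then by a unique configuration up to affine maps.

\section{Further directions}\label{sec:further}

\subsubsection*{The remaining cardinalities}
Write $B_s(n)$ for the bound in Theorem~\ref{thm:cylinders}. Is it true that $D(A)\ge\min_{0\le s\le d-1}B_s(n)$ for every configuration of $n$ points in $\FF_p^d$? Outside the ranges of Theorems~\ref{thm:main} and~\ref{thm:cylinders}, we have only proved the weaker Theorem~\ref{thm:FR}. The obstacle is the exponent $p^{s+1}$, which spoils the dimension count in Lemma~\ref{lem:superadditive}.

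\subsubsection*{Primes with few roots of unity}
Our extremal examples need a subgroup of $\FF_p^*$ of the right order. When there is none, Theorem~\ref{thm:equality} shows that inequality~\eqref{eq:intro} is strict for $n\le p$ and $d\ge2$. It would be interesting to know by how much.

\subsubsection*{Non-prime fields}
Theorem~\ref{thm:sum} and Lemma~\ref{lem:addition} hold over every field. Lemma~\ref{lem:frobenius} does not, because the Frobenius map moves the points of the configuration. A version of Section~\ref{sec:large} over $\FF_{p^h}$ would have to take into account the sets that are linear over a subfield.

\begin{thebibliography}{99}

\bibitem{Abe13} T.~Abe, \emph{Chambers of $2$-affine arrangements and freeness of $3$-arrangements}, J. Algebraic Combin. 38 (2013), 65--78.

\bibitem{AP25} N.~Alon and R.~Pinchasi, \emph{Distinct directions and distinct distances in $\RR^d$}, arXiv:2508.08870.

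\bibitem{DLZ26} H.~Deng, W.~Li and W.~Zhang, \emph{The strong cylinder conjecture and R\'edei's factorization conjecture in three dimensions}, arXiv:2611.11414.

\bibitem{EZ12} C.~Even-Zohar, \emph{On sums of generating sets in $\mathbb{Z}_2^n$}, Combin. Probab. Comput. 21 (2012), 916--941.

\bibitem{EZL14} C.~Even-Zohar and S.~Lovett, \emph{The Freiman--Ruzsa theorem over finite fields}, J. Combin. Theory Ser. A 125 (2014), 333--341.

\bibitem{GT09} B.~Green and T.~Tao, \emph{Freiman's theorem in finite fields via extremal set theory}, Combin. Probab. Comput. 18 (2009), 335--355.

\bibitem{KMNS26} G.~Kiss, \'A.~Mark\'o, Z.~L.~Nagy and G.~Somlai, \emph{Cylinder type and $p$-divisible sets in $\FF_p^3$}, arXiv:2601.09910.

\bibitem{LS81} L.~Lov\'asz and A.~Schrijver, \emph{Remarks on a theorem of R\'edei}, Studia Sci. Math. Hungar. 16 (1981), 449--454.

\bibitem{Mat} S.~Mattheus, Ph.D. thesis, Vrije Universiteit Brussel; as quoted in \cite{KMNS26} and \cite{DLZ26}.

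\bibitem{OT92} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem{PPS07} J.~Pach, R.~Pinchasi and M.~Sharir, \emph{Solution of Scott's problem on the number of directions determined by a point set in $3$-space}, Discrete Comput. Geom. 38 (2007), 399--441.

\bibitem{PP24} A.~Padrol and E.~Philippe, \emph{Sweeps, polytopes, oriented matroids, and allowable graphs of permutations}, arXiv:2102.06134.

\bibitem{Red73} L.~R\'edei, \emph{Lacunary polynomials over finite fields}, North-Holland, 1973.

\bibitem{Sai80} K.~Saito, \emph{Theory of logarithmic differential forms and logarithmic vector fields}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.

\bibitem{SS01} L.~Storme and P.~Sziklai, \emph{Linear point sets and R\'edei type $k$-blocking sets in $\mathrm{PG}(n,q)$}, J. Algebraic Combin. 14 (2001), 221--228.

\bibitem{Szi26} P.~Sziklai, \emph{Equality in the direction bound over prime fields}, arXiv:2611.12055.

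\bibitem{Szo99} T.~Sz\H{o}nyi, \emph{Around R\'edei's theorem}, Discrete Math. 208/209 (1999), 557--575.

\bibitem{Ung82} P.~Ungar, \emph{$2N$ noncollinear points determine at least $2N$ directions}, J. Combin. Theory Ser. A 33 (1982), 343--347.

\end{thebibliography}

\end{document}
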